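\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\newcommand{\MD}{\textsc{Metric Dimension}\xspace}
\newcommand{\SAT}{\textsc{3-Sat}\xspace}

\title{On the Exact Complexity of Metric Dimension:\\ Planarity Hardly Helps, but Brute Force Can Be Beaten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MD asks for a smallest set of vertices such that every vertex of a graph is determined by its distances to this set. Trying all subsets solves the problem in about $2^n$ steps on $n$-vertex graphs. We prove two results on how far this can be improved.

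First, unless the Exponential Time Hypothesis fails, there is no $2^{o(n/\log^3 n)}$-time algorithm, even for planar bipartite graphs of maximum degree three and bounded treewidth. The previous bound, both for planar graphs and for bounded treewidth, excluded only $2^{o(\sqrt n)}$ time. Thus \MD does not obey the square-root phenomenon of planar graphs, and the four restrictions together save at most a polylogarithmic factor in the exponent. The proof rests on a planar gadget with $O(N\log N)$ vertices in which $N$ wires cross pairwise.

Second, \MD can be solved deterministically in $O(1.973^n)$ time on all graphs. To our knowledge, this is the first algorithm that breaks the $2^n$ barrier for this problem.
\end{abstract}

\section{Introduction}

A vertex $v$ of a connected graph $G=(V,E)$ \emph{separates} two vertices $u$ and $w$ if $\dist(v,u)\ne\dist(v,w)$. As in Hartung and Nichterlein~\cite{HN13}, we call $L\subseteq V$ a \emph{metric basis} if any two distinct vertices are separated by a member of $L$; the term \emph{resolving set} is also common. The notion goes back to Slater~\cite{Sla75} and to Harary and Melter~\cite{HM76}.

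\begin{center}
\begin{minipage}{0.88\linewidth}
\MD\\
\textbf{Input:} A connected graph $G$ and an integer $k$.\\
\textbf{Question:} Does $G$ have a metric basis with at most $k$ vertices?
\end{minipage}
\end{center}

The problem is polynomial-time solvable on trees~\cite{KRR96} and outerplanar graphs, and NP-hard on planar graphs~\cite{DPSL17}. Hartung and Nichterlein~\cite{HN13} proved it W[2]-complete with respect to $k$ on graphs of maximum degree three. They went on to ask whether planarity or small treewidth helps, and whether a $2^{o(n)}$-time algorithm can be excluded under the Exponential Time Hypothesis (ETH).

Much is now known about treewidth. Bonnet and Purohit~\cite{BP21} showed W[1]-hardness for this parameter, and Li and Pilipczuk~\cite{LP22} showed NP-hardness for pathwidth $24$. Very recently, Benoit~\cite{Ben26} obtained NP-hardness on series-parallel graphs, and Chakraborty, Ordyniak, and Siebertz~\cite{COS26} on planar graphs of bag-connected treewidth three. Foucaud et al.~\cite{FGK24} proved a double-exponential lower bound in terms of treewidth for graphs of bounded diameter.

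The running time as a function of $n$ is much less well understood. Barbero, Isenmann, and Thiebaut~\cite{BIT20} excluded $2^{o(n)}$ time on bipartite graphs under the ETH, and $2^{o(\sqrt n)}$ time on bipartite apex graphs. The reductions in~\cite{Ben26,COS26} have quadratic size, so they exclude $2^{o(\sqrt n)}$ time on planar graphs of bounded treewidth. We know of no stronger bound for planar graphs or for bounded treewidth, and of no $O((2-\varepsilon)^n)$-time algorithm for general graphs.

For most vertex subset problems on planar graphs, $\sqrt n$ is the right exponent: the separator method~\cite{LT80} gives the algorithm, and replacing crossings by gadgets gives the lower bound. This is known as the square-root phenomenon. A notable exception is \textsc{Subgraph Isomorphism}, whose complexity on planar graphs is $2^{\Theta(n/\log n)}$~\cite{BNZ16}.

\paragraph{Our Contribution.}
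We reduce \SAT with $m$ clauses to \MD on a graph with only $O(m\log^3 m)$ vertices. The graph is planar and bipartite, has maximum degree three, and has treewidth at most $19$. Hence the ETH excludes a running time of $2^{o(n/\log^3 n)}$ on such graphs (Theorem~\ref{thm:lower}). This raises the exponent in the lower bound from $n^{1/2}$ to $n^{1-o(1)}$, and it shows that exhaustive search is optimal up to a polylogarithmic factor in the exponent. The reduction does not pay for crossings one at a time. It sends many wires through a single vertex and uses distances to keep them apart.

We also show that exhaustive search can be beaten by an exponential factor on every graph: a minimum metric basis can be found in $O(1.973^n)$ time (Theorem~\ref{thm:upper}). The algorithm guesses most of a solution and then extends it, following the monotone local search of Fomin, Gaspers, Lokshtanov, and Saurabh~\cite{FGLS19}. Their theorem requires a single-exponential parameterized algorithm for the extension, which the W[2]-hardness rules out unless $\mathrm{FPT}=\mathrm{W[2]}$. We prove that every large optimal solution has a large part within which extension is nevertheless easy.

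\paragraph{Preliminaries.}
Graphs are simple, undirected, and unweighted, and $n$ denotes the number of vertices. The length of a path is its number of edges. Logarithms are binary. We use the ETH in the following form, which follows from the sparsification lemma~\cite{IPZ01}: satisfiability of formulas with $m$ clauses of at most three literals cannot be decided in $2^{o(m)}$ time. Subdividing edges and attaching pendant trees preserves planarity, and it preserves treewidth at most $t$ for every $t\ge2$.

\paragraph{Organization.}
Section~\ref{sec:construction} presents the reduction and Section~\ref{sec:correctness} verifies it. The lower bound is derived in Section~\ref{sec:lower}. Section~\ref{sec:algorithm} contains the algorithm and can be read on its own.

\section{Construction of the Reduction}\label{sec:construction}

We first bring the formula into a layered form in which wires cross only when an entire interval of them is reversed. We then turn this form into a graph.

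\subsection{Wall Formulas}

A \emph{wall} has columns $1,\dots,W$, where $W\ge2$, and rows $0,\dots,D$, where $D$ is odd. For $1\le i\le D$, \emph{layer} $i$ lies between rows $i-1$ and $i$ and partitions the columns into intervals, called \emph{bricks}. The \emph{width} of a brick is its number of columns. Each brick is either a \emph{mirror} or a \emph{gate}. Gates have width two, and every even layer consists of a single mirror.

There is a Boolean variable $z_{i,c}$ for each row $i$ and column $c$. For each of its columns $c$, a brick of layer $i$ contains the \emph{upper literal} $z_{i-1,c}$ and the \emph{lower literal} $\bar z_{i,c}$. The literals $\bar z_{0,c}$ and $z_{D,c}$ are \emph{outer} and lie in no brick. Every other literal lies in exactly one brick. We define a symmetric relation on the literals.
\begin{itemize}
\item In a mirror of layer $i$ with columns $c_1,\dots,c_2$, the literal $z_{i-1,c}$ is \emph{linked} to $\bar z_{i,c_1+c_2-c}$.
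\item In a gate, both upper literals are \emph{linked} to both lower literals.
\end{itemize}
The clause $C_\ell$ of a literal $\ell$ is the disjunction of $\ell$ and all literals linked to $\ell$. For outer $\ell$ it is a unit clause. A \emph{wall formula} is given by a wall and a set of \emph{checked} literals. It is the conjunction of the clauses $C_\ell$ over all checked $\ell$.

\begin{lemma}\label{lem:wall}
A \SAT instance with $m$ clauses can be transformed in polynomial time into a wall formula with $W=O(m)$ and $D=O(\log^2m)$ that is satisfiable if and only if the instance is.
\end{lemma}

\begin{proof}
Replace each occurrence of a variable by a fresh copy, and join the copies of each variable by a cycle of implications. This gives an equisatisfiable formula $\varphi$ with variables $X_1,\dots,X_\nu$, where $\nu\le3m$, in which every literal occurs at most twice. Let $W=2^d$ be the least power of two with $W\ge4\nu$.

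We regard a wall as a circuit that is evaluated from top to bottom. A mirror reverses the values in its columns, and a gate maps $(\alpha,\beta)$ to $(\alpha\vee\beta,\alpha\vee\beta)$. Call layers $1,5,9,\dots$ \emph{working layers}. Layers $3,7,11,\dots$ consist of mirrors of width one, so the three layers between consecutive working layers compute the identity. Columns of a working layer that we do not mention also form mirrors of width one.

Any permutation of the $W$ values can be carried out by $d(d+1)/2$ working layers. This is the divide-and-conquer method for sorting by reversals of Pinter and Skiena~\cite{PS02}. To sort a $0/1$ sequence of length $2^j$ with $j$ layers, sort both halves in parallel. The result has the form $0^*1^*0^*1^*$, and one reversal of the middle part $1^*0^*$ finishes the task. Thus $d$ layers move each value into the correct half, and we continue in both halves in parallel.

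The circuit is as follows. Row $0$ carries zeros. Layer $1$ contains $\nu$ \emph{choice gates}. As an exception to the rule above, we declare the outputs of the $j$th choice gate to be $X_j$ and $\neg X_j$. Permute the values so that each of these $2\nu$ literals is paired with a neighboring zero, and duplicate all of them by one layer of gates. Permute again so that each clause of $\varphi$ has its own copies of its literals in consecutive columns. Two more working layers of gates compute the value of each clause in some \emph{result column}. The last of them is layer $D$.

We check the following literals:
\begin{itemize}
\item all $\bar z_{0,c}$, which forces row $0$ to be zero;
\item one upper literal of each choice gate, which then forces at most one of its outputs to be one;
\item all lower literals of all other bricks, which forces each output of such a brick to be at most the value that the brick computes from its inputs;
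\item $z_{D,c}$ for each result column $c$.
\end{itemize}
If $\varphi$ is satisfiable, then the values computed by the circuit from a satisfying assignment satisfy the wall formula. Conversely, take a satisfying assignment of the wall formula and let $X_j$ be the first output of the $j$th choice gate. The second output is at most $\neg X_j$. By induction over the rows, each $z_{i,c}$ is at most the value computed by the circuit from $X_1,\dots,X_\nu$. Hence every clause of $\varphi$ is satisfied.
\end{proof}

\subsection{The Graph}

Given a wall formula, we construct an instance $(G,k)$ of \MD. The graph consists of a grid-like frame with one gadget per variable, and of one tree per brick (see Figure~\ref{fig:gadgets}).

\paragraph{Frame.}
For each row take a path of length $80W$, called a \emph{rail}, and number its vertices by the \emph{positions} $0,\dots,80W$. The vertices at positions divisible by $80$ are \emph{joints}. Column $c$ extends from position $80(c-1)$ to position $80c$. For each layer $i$ and each position at which a brick of this layer begins or ends, connect the joints at this position on rails $i-1$ and $i$ by a path of length $80$, called a \emph{rung}.

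For each variable $z=z_{i,c}$ let $t=80c-40$. Replace the vertex at position $t$ of rail $i$ by two nonadjacent copies $p_z$ and $p_{\bar z}$, both adjacent to the vertices at positions $t-1$ and $t+1$. Name the vertices at positions $t+1,t+2,t+3$ by $g_z,f_z,r_z$, and those at positions $t-1,t-2,t-3$ by $g_{\bar z},f_{\bar z},r_{\bar z}$. For $\ell\in\{z,\bar z\}$ add a vertex $a_\ell$ adjacent to $f_\ell$. The graph built so far is the \emph{frame} $F$.

\paragraph{Variable gadgets.}
For each literal $\ell$ add a \emph{terminal} $s_\ell$ and two paths that end in it:
\begin{itemize}
\item the \emph{arm} $p_\ell=p_\ell^0,p_\ell^1,\dots,p_\ell^{60}=s_\ell$, of length $60$;
\item the \emph{leg} $a_\ell,b_\ell,x_\ell,\dots,s_\ell$, of length $57$.
\end{itemize}
If $\ell$ is checked, add a degree-one vertex $y_\ell$ adjacent to $b_\ell$. We write $v_\ell:=p_\ell^{59}$, and for each variable $z$ we set
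\[
Q_z:=\{p_\ell^j : \ell\in\{z,\bar z\},\ 0\le j\le59\}.
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85,font=\small,
 v/.style={circle,draw,fill=white,inner sep=1.5pt},
 a/.style={rectangle,fill,inner sep=2pt}]
\node[a,label=below:$r_{\bar z}$] (rl) at (-3,0) {};
\node[v,label=below:$f_{\bar z}$] (fl) at (-2,0) {};
\node[v,label=below:$g_{\bar z}$] (gl) at (-1,0) {};
\node[v,label=right:$p_{\bar z}$] (pu) at (0,.7) {};
\node[v,label=left:$p_z$] (pd) at (0,-.7) {};
\node[v,label=above:$g_z$] (gr) at (1,0) {};
\node[v,label=above:$f_z$] (fr) at (2,0) {};
\node[a,label=above:$r_z$] (rr) at (3,0) {};
\draw (-3.6,0)--(rl)--(fl)--(gl)--(pu)--(gr)--(fr)--(rr)--(3.6,0);
\draw (gl)--(pd)--(gr);
\node[a,label=left:$a_z$] (ad) at (2,-.7) {};
\node[v,label=left:$b_z$] (bd) at (2,-1.4) {};
\node[v,label=right:$x_z$] (xd) at (2,-2.1) {};
\node[v,label=right:$y_z$] (yd) at (2.8,-1.4) {};
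\node[v,label=left:$v_z$] (vd) at (0,-2.4) {};
\node[v,label=below:$s_z$] (sd) at (.8,-2.8) {};
\draw (fr)--(ad)--(bd)--(xd) (bd)--(yd) (vd)--(sd);
\draw[very thick] (pd)--(vd) (xd)--(sd);
\node[a,label=right:$a_{\bar z}$] (au) at (-2,.7) {};
\node[v,label=right:$b_{\bar z}$] (bu) at (-2,1.4) {};
\node[v,label=left:$x_{\bar z}$] (xu) at (-2,2.1) {};
\node[v,label=right:$v_{\bar z}$] (vu) at (0,2.4) {};
\node[v,label=above:$s_{\bar z}$] (su) at (-.8,2.8) {};
\draw (fl)--(au)--(bu)--(xu) (vu)--(su);
\draw[very thick] (pu)--(vu) (xu)--(su);
\begin{scope}[xshift=5.6cm]
\draw[very thick] (0,-2.8) rectangle (6,2.8);
\foreach \s in {1,-1}{
 \foreach \x in {.75,2.25,3.75,5.25}{
  \draw ({\x-.2},{2.8*\s})--(\x,{2.1*\s})--({\x+.2},{2.8*\s});}
 \draw[very thick] (.75,{2.1*\s})--(1.5,{1.5*\s})--(2.25,{2.1*\s});
 \draw[very thick] (3.75,{2.1*\s})--(4.5,{1.5*\s})--(5.25,{2.1*\s});
 \draw[very thick] (1.5,{1.5*\s})--(3,{.6*\s})--(4.5,{1.5*\s});
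 \draw[very thick] (3,{.6*\s})--(3,0);
 \foreach \x in {.75,2.25,3.75,5.25}{\node[v] at (\x,{2.1*\s}) {};}}
\node[v,label=right:{root}] at (3,0) {};
\end{scope}
\end{tikzpicture}
\caption{Left: the gadget of a variable $z$, where only $z$ is checked. Squares are anchors, drawn without their $P_3$'s. Right: a brick of width four and its tree. Thick lines stand for long paths.}
\label{fig:gadgets}
\end{figure}

\paragraph{Trees.}
For each odd layer $i$ fix a \emph{hierarchy} $H_i$. This is a binary tree of depth $O(\log W)$ whose nodes are intervals of columns. Its root is $\{1,\dots,W\}$, its leaves are the single columns, each inner node is the disjoint union of its two children, and each brick of layer $i$ is a node. To obtain it, halve the list of bricks repeatedly, and then halve each brick repeatedly. We say that rows $i-1$ and $i$ \emph{use} $H_i$. Since $D$ is odd, each row uses exactly one hierarchy.

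Let $B$ be a brick of width $w$ in any layer, and consider one of its two rows. The columns of $B$ form a node of the hierarchy used by this row; for an even layer this node is the root. Take a copy of the subtree at this node, and identify each leaf $\{c\}$ with the terminal of the literal of $B$ in this row and in column $c$. Do this for both rows, and make the tops of the two copies the children of a new root. Assign \emph{heights} as follows:
\begin{center}
\begin{tabular}{c|c|c|c}
terminal & copy of a node $I$ with $|I|\ge2$ & root, if $B$ is a mirror & root, if $B$ is a gate\\\hline
$0$ & $40|I|-30$ & $40w+30$ & $70$
\end{tabular}
\end{center}
Heights increase strictly towards the root. Replace each tree edge by a path whose length is the difference of the heights of its ends. In the resulting tree $T_B$, the height of a vertex is its distance to any terminal below it.

\paragraph{Anchors.}
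The frame vertices that have degree two at this point are the \emph{anchors}. They include all $a_\ell$ and $r_\ell$. For each anchor add a path on three vertices, a $P_3$, and join its middle vertex to the anchor. This is the device of~\cite{HN13} for forcing a vertex into every metric basis. The graph $G$ is now complete. Let $k$ be the number of anchors plus the number of variables.

\section{Correctness of the Reduction}\label{sec:correctness}

We show that the wall formula is satisfiable if and only if $G$ has a metric basis of size at most $k$.

\subsection{Basic Ideas and Intuition}

Place an even number $N$ of equally spaced points on a cycle, and join each of them to a hub by a spoke that is slightly shorter than a quarter of the cycle. A route through the hub is then a shortcut exactly for the antipodal pairs. So $N/2$ connections cross in one vertex without disturbing each other. The spokes have total length $\Theta(N^2)$. However, two spokes whose ends are at distance $d$ may merge at a height just above $d/2$ without creating a new shortcut. Merging them along a balanced binary tree, much as in a rectilinear Steiner arborescence~\cite{RSHS92}, lowers the total length to $O(N\log N)$.

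A mirror is such a cycle, and linked literals are antipodal on it. The budget allows one vertex in each $P_3$ and one in each set $Q_z$, and the latter selects a literal. The selected vertex $v_\ell$ is far from the frame and close to the tree. It therefore profits from the tree on its way to a linked literal, whereas frame vertices never do. The pair $\{x_\ell,y_\ell\}$ detects whether a shortest path arrives from the tree, and so it represents the clause $C_\ell$.

\subsection{General Observations and Additional Notation}

We call $a_\ell$ and $p_\ell$ the \emph{doors} of $\ell$. They are at distance three in $F$. Apart from the $P_3$'s, the graph $G-F$ has one component for each brick and one for each outer literal. Each of these components is attached to $F$ precisely at the doors of its literals.

For literals $\ell,\ell'$ of the same brick $B$, let $\delta(\ell,\ell')$ be the distance of $p_\ell$ and $p_{\ell'}$ in $F$, and let $\tau(\ell,\ell')$ be the distance of $s_\ell$ and $s_{\ell'}$ in $T_B$. We set $\delta(\ell,\ell)=\tau(\ell,\ell)=0$ also for outer literals.

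\begin{lemma}\label{lem:numbers}
Let $\ell\ne\ell'$ be literals of the same brick, and write $\delta=\delta(\ell,\ell')$ and $\tau=\tau(\ell,\ell')$. Then $\delta\ge80$. If $\ell$ and $\ell'$ are linked, then $\delta-100\le\tau\le\delta-20$. Otherwise $\tau\ge\delta+20$.
\end{lemma}

\begin{proof}
Give all vertices of a rung the position of its ends. Along a rail the position changes by one per edge, and along a rung it does not change. Number the columns of the brick by $1,\dots,w$, and let $\ell$ and $\ell'$ lie in columns $c$ and $c'$.

If both literals lie in the same row, then they are not linked and $\delta=80|c-c'|$. The lowest node $I$ of the hierarchy containing both columns has $|I|\ge|c-c'|+1$. Hence $\tau=80|I|-60\ge\delta+20$.

Now let them lie in different rows. Every path between them in $F$ traverses a rung of the layer of the brick, and no such rung lies strictly inside the brick. So it is optimal to follow the left or the right boundary of the brick, and
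\[
\delta=80\min\{c+c',\,2w+2-c-c'\}=80\,(w+1-|c+c'-w-1|).
\]
In a mirror, $\tau=80w+60$. Here $\delta=80w+80$ if the literals are linked, and $80\le\delta\le80w$ otherwise. In a gate, the literals are linked, $\tau=140$, and $\delta\in\{160,240\}$.
\end{proof}

\begin{obs}\label{obs:frame}
If a path between two frame vertices leaves $F$, then its length exceeds their distance in $F$ by at least eight. In particular, frame vertices have the same distance in $F$ and in $G$.
\end{obs}

\begin{proof}
It suffices to consider a path whose inner vertices all lie outside $F$. Its ends are doors. If they belong to the same literal, then the path has length $117$, while the distance in $F$ is three. Otherwise they belong to two literals of one brick. By Lemma~\ref{lem:numbers}, the path has length at least $57+\tau+57\ge\delta+14$, while the distance in $F$ is at most $\delta+6$.
\end{proof}

\begin{obs}\label{obs:bipartite}
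The graph $G$ is bipartite.
\end{obs}

\begin{proof}
Color the rail vertices by the parity of their positions. The joints and the vertices $p_\ell$ are even, and the rungs have even length. Both the arm and the route through $f_\ell$ and the leg lead from $p_\ell$ to $s_\ell$ in $60$ steps. So the coloring extends with all terminals even. In each tree $T_B$ color by the parity of the height. All remaining vertices lie in pendant trees.
\end{proof}

The next two lemmas concern the pairs that encode the variables and the clauses.

\begin{lemma}\label{lem:choice}
Only vertices of $Q_z$ separate $p_z$ and $p_{\bar z}$.
\end{lemma}

\begin{proof}
Let $u\notin Q_z$ and $\ell\in\{z,\bar z\}$. If a shortest path from $u$ to $p_\ell$ arrives along the arm of $\ell$, then it contains the whole arm. We may replace the arm by the leg followed by $a_\ell,f_\ell,g_\ell,p_\ell$, which has the same length. Thus
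\[
\dist(u,p_\ell)=1+\min\{\dist(u,g_z),\dist(u,g_{\bar z})\},
\]
and this value does not depend on $\ell$.
\end{proof}

\begin{lemma}\label{lem:clause}
Let $\ell$ be a checked literal and let $\ell'$ be any literal.
\begin{enumerate}[i)]
\item No vertex of the frame or of a $P_3$ separates $x_\ell$ and $y_\ell$.
\item If $p_{\ell'}^j$ with $0\le j\le59$ separates $x_\ell$ and $y_\ell$, then $\ell'$ occurs in $C_\ell$.
\item If $\ell'$ occurs in $C_\ell$, then $v_{\ell'}$ separates $x_\ell$ and $y_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\ne y_\ell$. Then $\dist(u,y_\ell)=\dist(u,b_\ell)+1$, and $\dist(u,x_\ell)=\dist(u,b_\ell)\pm1$ by Observation~\ref{obs:bipartite}. So $u$ separates the pair if and only if some shortest path from $u$ to $b_\ell$ contains $x_\ell$.

\emph{Proof of i).} Suppose that such a path starts at a frame vertex $u$. It does not contain $a_\ell$, because $a_\ell$ is adjacent to $b_\ell$. Appending $a_\ell$ gives a path between frame vertices that leaves $F$. Observation~\ref{obs:frame} yields $\dist(u,b_\ell)+1\ge\dist(u,a_\ell)+8$, which is impossible for adjacent vertices $a_\ell$ and $b_\ell$. A vertex of a $P_3$ separates $x_\ell$ and $y_\ell$ only if its anchor does.

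\emph{Proof of ii).} Assume $\ell'\ne\ell$, and take a shortest path from $p_{\ell'}^j$ to $b_\ell$ through $x_\ell$. Each of its frame vertices would separate the pair, so by i) it avoids $F$. Hence $\ell'$ and $\ell$ lie in the same brick, and the path ends with a subpath from $s_{\ell'}$ to $b_\ell$ of length $\tau(\ell',\ell)+56$. The route from $s_{\ell'}$ to $b_\ell$ via $p_{\ell'}$, $p_\ell$, and $a_\ell$ has length $\delta(\ell',\ell)+64$. Thus $\tau(\ell',\ell)\le\delta(\ell',\ell)+8$, and the literals are linked by Lemma~\ref{lem:numbers}.

\emph{Proof of iii).} The path from $v_{\ell'}$ to $b_\ell$ via $s_{\ell'}$, $s_\ell$, and $x_\ell$ has length $\tau(\ell',\ell)+57$. Suppose that a shortest path avoids $x_\ell$. Then it arrives via $a_\ell$, so there is a path $P$ from $v_{\ell'}$ to $a_\ell$ of length at most $\tau(\ell',\ell)+56$. The first frame vertex of $P$ is a door of some literal $\ell''$, where $\ell''=\ell'$ or both lie in the same brick. It is reached after at least $\tau(\ell',\ell'')+58$ steps. Therefore $\ell'\ne\ell$ and $\ell''\ne\ell$. In particular, $\ell'$ is linked to $\ell$. By Observation~\ref{obs:frame}, the rest of $P$ has length at least $\delta(\ell'',\ell)-6$. We obtain
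\begin{equation}\label{eq:detour}
\tau(\ell',\ell'')+\delta(\ell'',\ell)\le\tau(\ell',\ell)+4 .
\end{equation}
If $\ell''$ lies in the row of $\ell$, then $\tau(\ell',\ell'')=\tau(\ell',\ell)$ and $\delta(\ell'',\ell)\ge80$, which contradicts~\eqref{eq:detour}. Otherwise $\ell''$ lies in the row of $\ell'$, and so $\tau(\ell',\ell'')\ge\delta(\ell',\ell'')$. By the triangle inequality, the left side of~\eqref{eq:detour} is then at least $\delta(\ell',\ell)\ge\tau(\ell',\ell)+20$, again a contradiction.
\end{proof}

It remains to show that no other pairs impose constraints.

\begin{proposition}\label{prop:others}
Let $L$ contain one end of each $P_3$ and, for each variable $z$, one of $v_z$ and $v_{\bar z}$. Then $L$ separates all pairs of vertices, except possibly the pairs $\{x_\ell,y_\ell\}$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:others}}

Let $e\in L$ be an end of a $P_3$. The only vertex at distance one from $e$ is the middle vertex. The only vertices at distance two are the other end and the anchor, and these two are separated by the chosen end of any other $P_3$. So $L$ separates the anchors and the vertices of the $P_3$'s from all other vertices.

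For each remaining vertex $u$, the distances to $L$ determine the distances to all anchors. In particular, they determine the distance $\eta(u)$ from $u$ to a nearest anchor and the set $A(u)$ of nearest anchors. These are as follows.
\begin{center}
\begin{tabular}{l|c|l}
vertex $u$ & $\eta(u)$ & $A(u)$\\\hline
joint of degree three & $1$ & its three neighbors\\
$f_\ell$ & $1$ & $\{a_\ell,r_\ell\}$\\
$g_\ell$ & $2$ & $\{a_\ell,r_\ell\}$\\
$p_\ell^j$ with $0\le j\le57$ & $j+3$ & $\{a_\ell,r_\ell,a_{\bar\ell},r_{\bar\ell}\}$\\
$p_\ell^j$ with $j\in\{58,59\}$ & $117-j$ & $\{a_\ell\}$\\
$j$th vertex after $a_\ell$ on the leg, $1\le j\le57$ & $j$ & $\{a_\ell\}$\\
$y_\ell$ & $2$ & $\{a_\ell\}$\\
vertex of $T_B$ of height $h\ge1$ & $57+h$ & $\{a_\ell: s_\ell\text{ lies below }u\}$
\end{tabular}
\end{center}
To verify the table, give the anchors the value zero. The values of adjacent vertices then differ by at most one, and each listed vertex has a neighbor of smaller value. So the middle column is the distance to a nearest anchor. The last column follows because $A(u)$ is the union of the sets $A(u')$ over the neighbors $u'$ with $\eta(u')<\eta(u)$.

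A tree vertex is determined by its height and any terminal below it. Hence two distinct vertices agree in both $\eta$ and $A$ only in three cases.

\emph{Case 1: the pair is $\{x_\ell,y_\ell\}$.} This is the exception in the statement.

\emph{Case 2: the pair is $\{p_\ell^j,p_{\bar\ell}^j\}$ with $0\le j\le57$.} We may assume $v_\ell\in L$. Clearly $\dist(v_\ell,p_\ell^j)\le59$. Since $\ell$ and $\bar\ell$ do not share a brick, a path from $v_\ell$ to $p_{\bar\ell}^j$ meets the frame, and its first frame vertex is not its last vertex. This first frame vertex is either $a_\ell$, reached after $58$ steps, or another door, reached after at least $59$ steps. As $a_\ell$ is not adjacent to $p_{\bar\ell}^j$, the path has length at least $60$. So $v_\ell$ separates the pair.

\emph{Case 3: the pair consists of $p_\ell^j$ with $j\in\{58,59\}$ and a vertex $u$ of positive height in the tree $T_B$ that contains $s_\ell$.} We have $\dist(a_{\bar\ell},p_\ell^j)\le3+59=62$. On a path from $a_{\bar\ell}$ to $u$, the last frame vertex is a door of a literal of $B$. By Observation~\ref{obs:frame}, the distance from $a_{\bar\ell}$ is $3$ to $p_\ell$, it is $6$ to $a_\ell$, and it is at least $74$ to every other such door. In each case the path needs at least $63$ steps to reach the terminal behind this door. Hence $\dist(a_{\bar\ell},u)\ge64$, and the chosen end of the $P_3$ at $a_{\bar\ell}$ separates the pair.\qed

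\subsection{Equivalence of the Instances}

\begin{proposition}\label{prop:forward}
If the wall formula is satisfiable, then $G$ has a metric basis of size $k$.
\end{proposition}

\begin{proof}
Fix a satisfying assignment. Let $L$ consist of one end of each $P_3$ and of the vertices $v_\ell$ for all true literals $\ell$. Then $|L|=k$. For each checked literal $\ell$, the clause $C_\ell$ contains a true literal, so $L$ separates $x_\ell$ and $y_\ell$ by Lemma~\ref{lem:clause}(iii). Proposition~\ref{prop:others} covers all other pairs.
\end{proof}

\begin{proposition}\label{prop:backward}
If $G$ has a metric basis of size at most $k$, then the wall formula is satisfiable.
\end{proposition}

\begin{proof}
Let $L$ be such a basis. The two ends of a $P_3$ are separated only by themselves, so $L$ meets every $P_3$. By Lemma~\ref{lem:choice}, it also meets every set $Q_z$. These are $k$ disjoint sets. Thus $L$ has exactly one vertex in each of them and no further vertex. For each variable $z$, make the literal true whose arm contains the vertex of $L\cap Q_z$.

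Let $\ell$ be checked. Some vertex of $L$ separates $x_\ell$ and $y_\ell$. By Lemma~\ref{lem:clause}(i) it does not lie in a $P_3$, so it lies on the arm of a true literal. By Lemma~\ref{lem:clause}(ii) this literal occurs in $C_\ell$.
\end{proof}

\section{Running Time Lower Bound}\label{sec:lower}

We now establish the size and the structure of $G$.

\begin{lemma}\label{lem:structure}
The graph $G$ has $O(DW\log W)$ vertices. It is planar and bipartite, has maximum degree three, and has treewidth at most $19$.
\end{lemma}

\begin{proof}
\emph{Size.} The frame, the variable gadgets, and the $P_3$'s contribute $O(W)$ vertices per row. In a tree $T_B$, the two paths from a copy of a node $I$ to its children have total length $O(|I|)$. The two paths at the root have length $O(w)$, where $w$ is the width of $B$. Nodes of equal depth in a hierarchy are disjoint, and the depth is $O(\log W)$. So the trees contribute $O(W\log W)$ vertices per layer.

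\emph{Planarity and bipartiteness.} Draw the rails horizontally and the rungs vertically, so that each brick becomes a face. For each variable $z$, draw $p_z$ together with the arm and the leg of $z$ below the rail, and draw those of $\bar z$ above it. The terminals of a brick then lie in its face, in two rows. Since the nodes of a hierarchy are intervals, each half of $T_B$ can be drawn next to its row, with the root between the halves. Bipartiteness is Observation~\ref{obs:bipartite}.

\emph{Degree.} Even layers have rungs only at positions $0$ and $80W$. So an inner joint meets two rail edges and at most one rung, and a joint at the end of a rail meets one rail edge and at most two rungs. All other vertices have degree at most three by construction.

\emph{Treewidth.} Delete the $P_3$'s and the vertices $y_\ell$. What remains is a subdivision of a graph $G^*$ whose vertices are the joints, the vertices $f_\ell,g_\ell,p_\ell,s_\ell$, and the copies of inner hierarchy nodes. The root of $T_B$ is a subdivision vertex on an edge of $G^*$ between the two halves of $T_B$. It suffices to decompose $G^*$.

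Let $i$ be odd and let $I$ be a node of $H_i$. Let $Y_I$ consist of the four joints that bound $I$ on rails $i-1$ and $i$, and of the at most four copies of $I$ made for these two rows. We use $H_i$ as a decomposition tree.
\begin{itemize}
\item An inner node $I$ with children $I'$ and $I''$ gets the bag $Y_I\cup Y_{I'}\cup Y_{I''}$. It has six joints and at most twelve other vertices.
\item A leaf $\{c\}$ gets the four joints that bound column $c$ and the sixteen vertices $f_\ell,g_\ell,p_\ell,s_\ell$ of the variables $z_{i-1,c}$ and $z_{i,c}$.
\end{itemize}
Finally, connect the roots of $H_i$ and $H_{i+2}$ through a new node whose bag is the union of their two sets $Y$. This bag has at most $16$ vertices. It covers the two rungs of layer $i+1$ and the edge between the halves of its tree.

Rail and gadget edges lie in leaf bags. A tree edge between copies of a node and its child lies in the bag of that node. The rungs of a brick in an odd layer, and the edge between the halves of its tree, lie in the bag of that brick. Within $H_i$, a copy of $I$ occurs only in the bags of $I$ and its parent. A joint occurs in the bags of the nodes that it bounds and of the node, if any, that is split at it, and these nodes form a path. The new bags contain only vertices of the adjacent root bags. So we have a tree decomposition with bags of size at most $20$.
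\end{proof}

\begin{theorem}\label{thm:lower}
Unless the ETH fails, no algorithm solves \MD in $2^{o(n/\log^3n)}$ time, even on planar bipartite graphs of maximum degree three and treewidth at most $19$.
\end{theorem}

\begin{proof}
Given a \SAT instance with $m$ clauses, apply Lemma~\ref{lem:wall} and construct $(G,k)$. This takes polynomial time. By Propositions~\ref{prop:forward} and~\ref{prop:backward}, the two instances are equivalent. By Lemma~\ref{lem:structure}, $G$ lies in the stated class and has $n=O(m\log^3m)$ vertices. Hence $n/\log^3n=O(m)$, and an algorithm as in the statement would solve \SAT in $2^{o(m)}$ time.
\end{proof}

\section{Running Time Upper Bound}\label{sec:algorithm}

In this section $G=(V,E)$ is an arbitrary connected graph with $n\ge2$ vertices. For $T\subseteq V$, not being separated by any vertex of $T$ is an equivalence relation on $V$. We call its classes the \emph{$T$-classes}. Each vertex of $T$ forms a $T$-class by itself. For $S\subseteq V$, let $\cl(T,S)$ be the number of $T$-classes that meet $S$.

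A \emph{completion} of $T$ is obtained by adding all but one vertex of every $T$-class to $T$. It is a metric basis of size $|T|+n-\cl(T,V)$. Counting classes in this way goes back to Bondy~\cite{Bon72}. The greedy choice in the next lemma is similar to one used by Crowston et al.~\cite{CGJSY12} for \textsc{Test Cover}; see also Gutin et al.~\cite{GRRW20} on metric bases of size $n-k$.

Fix a minimum metric basis $L$, and let $k=|L|$ and $S=V\setminus L$. We show that $L$ has a core outside of which every vertex does little work.

\begin{lemma}\label{lem:core}
There is a set $K\subseteq L$ with $|K|\le\frac23(n-k)$ such that $\cl(L\setminus J,S)\ge|S|-|J|$ for all $J\subseteq L\setminus K$.
\end{lemma}

\begin{proof}
Let $K$ be a largest subset of $L$ with $\cl(K,S)\ge\frac32|K|$. The empty set has this property, so $K$ exists, and $|K|\le\frac23|S|$. By the choice of $K$, all distinct $v,w\in L\setminus K$ satisfy
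\begin{equation}\label{eq:core}
\cl(K\cup\{v\},S)\le\cl(K,S)+1
\qquad\text{and}\qquad
\cl(K\cup\{v,w\},S)\le\cl(K,S)+2 .
\end{equation}

In the rest of this proof all classes are restricted to $S$. Let $K\subseteq T\subseteq L$ and $v\in L\setminus T$. We claim that $\cl(T\cup\{v\},S)\le\cl(T,S)+1$. By~\eqref{eq:core}, the vertex $v$ splits at most one $K$-class $R$, and it splits $R$ into two parts. So it splits only $T$-classes inside $R$, each into two parts. Suppose that it splits two of them, $R_1$ and $R_2$. Some $w\in T\setminus K$ separates $R_1$ from $R_2$. Then $v$ and $w$ together split $R$ into at least four parts, contrary to~\eqref{eq:core}. This proves the claim.

Now add the vertices of $J$ to $L\setminus J$ one at a time. The claim gives $|S|=\cl(L,S)\le\cl(L\setminus J,S)+|J|$.
\end{proof}

For $T\subseteq V$, let $Z(T)$ be the set of vertices whose $T$-class has at least two elements. If only vertices outside the core are missing from a solution, then it suffices to search for them in this small set.

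\begin{lemma}\label{lem:extend}
Let $K\subseteq T\subseteq L$ and $j=k-|T|$. Then $|Z(T)|\le4j$, and there is a set $X\subseteq Z(T)$ with $|X|\le j$ such that every completion of $T\cup X$ is a minimum metric basis.
\end{lemma}

\begin{proof}
Let $J=L\setminus T$. By Lemma~\ref{lem:core},
\[
\cl(T,V)\ge|T|+\cl(T,S)\ge(k-j)+(n-k-j)=n-2j .
\]
Hence $|Z(T)|\le2(n-\cl(T,V))\le4j$.

Let $X=J\cap Z(T)$, $J'=J\setminus X$, and $T'=T\cup X=L\setminus J'$. Each vertex of $J'$ forms a $T$-class by itself, and hence also a $T'$-class. The same holds for the $T'$-classes of the vertices of $T'$. Applying Lemma~\ref{lem:core} to $J'$ gives
\[
\cl(T',V)=k+\cl(T',S)\ge n-|J'| .
\]
So a completion of $T'$ has at most $(k-|J'|)+|J'|=k$ vertices.
\end{proof}

The number of candidates for $X$ is at most
\begin{equation}\label{eq:candidates}
\sum_{i\le j}\binom{4j}{i}\le3^j\Bigl(1+\frac13\Bigr)^{4j}=\Bigl(\frac{256}{27}\Bigr)^j\le10^j .
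\end{equation}
It remains to find a set $T$ between $K$ and $L$. There are many such sets, so a small family contains one of them. The next lemma is a variant of the set-inclusion families of Fomin et al.~\cite{FGLS19}.

\begin{lemma}\label{lem:family}
Let $U$ be a set with $q$ elements and let $0\le\beta\le\kappa\le q$ be integers. In $12^qq^{O(1)}$ time one can compute an integer $j$ with $0\le j\le\kappa-\beta$ and a family $\mathcal T$ of $(\kappa-j)$-subsets of $U$ such that:
\begin{enumerate}[i)]
\item for all $K'\subseteq L'\subseteq U$ with $|K'|=\beta$ and $|L'|=\kappa$, some $T\in\mathcal T$ satisfies $K'\subseteq T\subseteq L'$;
\item $|\mathcal T|\cdot10^j\le(q+1)(2q+1)\cdot(11/6)^q\cdot(6/5)^\kappa\cdot1.12^{-(\kappa-\beta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $j$ to maximize $\binom{\kappa-\beta}{j}0.12^j$. By the binomial theorem,
\begin{equation}\label{eq:binomial}
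\binom{\kappa-\beta}{j}0.12^j\ge\frac{1.12^{\kappa-\beta}}{q+1}
\qquad\text{and}\qquad
\binom{q}{\kappa-j}\Bigl(\frac5{11}\Bigr)^{\kappa-j}\Bigl(\frac6{11}\Bigr)^{q-\kappa+j}\le1 .
\end{equation}
Say that $T$ \emph{covers} the pair $(K',L')$ if $K'\subseteq T\subseteq L'$. There are at most $3^q$ pairs, and each is covered by a fraction $\rho=\binom{\kappa-\beta}{j}/\binom{q}{\kappa-j}$ of the $(\kappa-j)$-subsets. Repeatedly add to $\mathcal T$ a subset that covers the most uncovered pairs. By averaging, each round covers at least a fraction $\rho$ of them. So we stop after at most $1+(q\ln3)/\rho\le(2q+1)/\rho$ rounds. By~\eqref{eq:binomial},
\[
\frac{10^j}{\rho}\le\frac{10^j\,(11/6)^q(6/5)^{\kappa-j}}{\binom{\kappa-\beta}{j}}
=\frac{(11/6)^q(6/5)^{\kappa}}{\binom{\kappa-\beta}{j}0.12^j}
\le\frac{(q+1)(11/6)^q(6/5)^\kappa}{1.12^{\kappa-\beta}} ,
\]
which proves ii). There are at most $2^q$ rounds, and each compares at most $2^q$ subsets with at most $3^q$ pairs.
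\end{proof}

\begin{theorem}\label{thm:upper}
A minimum metric basis of a connected $n$-vertex graph can be computed deterministically in $O(1.973^n)$ time.
\end{theorem}

\begin{proof}
The algorithm has two phases and returns the smallest metric basis that it encounters.

The first phase tests all sets of size at most $2n/5$. Their number is at most $\bigl((5/2)^{2/5}(5/3)^{3/5}\bigr)^n\le1.961^n$.

For the second phase, partition $V$ into sets $U_1,\dots,U_4$ of size at most $\lceil n/4\rceil$. Go through all integers $0\le\beta_i\le\kappa_i\le|U_i|$, for $1\le i\le4$, whose sums $\beta=\sum_i\beta_i$ and $\kappa=\sum_i\kappa_i$ satisfy
\begin{equation}\label{eq:range}
\kappa>\tfrac25n\qquad\text{and}\qquad\beta\le\tfrac23(n-\kappa).
\end{equation}
There are polynomially many choices. For each of them, apply Lemma~\ref{lem:family} to $(U_i,\beta_i,\kappa_i)$ to obtain $j_i$ and $\mathcal T_i$, and let $j=\sum_ij_i$. Consider all sets $T=T_1\cup\dots\cup T_4$ with $T_i\in\mathcal T_i$. Whenever $|Z(T)|\le4j$, compute a completion of $T\cup X$ for every $X\subseteq Z(T)$ with $|X|\le j$.

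If $k\le2n/5$, then the first phase finds a minimum metric basis. Otherwise the choice $\beta_i=|K\cap U_i|$ and $\kappa_i=|L\cap U_i|$ satisfies~\eqref{eq:range} by Lemma~\ref{lem:core}. For this choice, Lemma~\ref{lem:family}(i) provides a set $T$ with $K\subseteq T\subseteq L$ and $|T|=k-j$. By Lemma~\ref{lem:extend}, the second phase then finds a minimum metric basis.

Computing the families takes $12^{n/4}n^{O(1)}=O(1.87^n)$ time. By~\eqref{eq:candidates} and Lemma~\ref{lem:family}(ii), the remaining work is at most
\[
n^{O(1)}\cdot(11/6)^n\cdot(6/5)^\kappa\cdot1.12^{-(\kappa-\beta)}
\]
for each choice. From~\eqref{eq:range} we get $\kappa-\beta\ge\frac53(\kappa-\frac25n)>0$. Since $1.12^5>(6/5)^3$, it follows that $1.12^{\kappa-\beta}\ge(6/5)^{\kappa-2n/5}$. So the work is at most $n^{O(1)}\bigl((11/6)(6/5)^{2/5}\bigr)^n$, and $(11/6)(6/5)^{2/5}<1.9721$.
\end{proof}

The only property of distances used in this section is that a vertex separates itself from every other vertex. Theorem~\ref{thm:upper} therefore holds for edge-weighted graphs, and for all finite metric spaces given by a distance matrix, up to the cost of comparing distances.

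\section{Conclusion}

Under the ETH, the complexity of \MD is $2^{n^{1-o(1)}}$ even on planar bipartite graphs of maximum degree three and bounded treewidth. On the other hand, $O(1.973^n)$ time suffices on all graphs.

Our bounds leave a factor of $\log^3n$ in the exponent. Two of the logarithms come from routing by reversals, and the third comes from the trees. We have not decided whether planar graphs admit a $2^{o(n)}$-time algorithm. It is also open whether a lower bound of $2^{n^{1-o(1)}}$ holds for treewidth two, where the problem is NP-hard~\cite{Ben26}. Finally, the crossing gadget relies only on the lengths of shortest paths, so it may be useful for other distance-based problems such as \textsc{Geodetic Set}.

\end{document}
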